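\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Tma}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tk}{\theta_k^{(1)}}
\newcommand{\tl}{\theta_\ell^{(1)}}
\newcommand{\so}{s_\ell^{(1)}}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Hawking energy of arbitrary large cross sections of null asymptotically flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
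\maketitle

\begin{abstract}
We obtain an asymptotic formula for the Hawking energy that holds uniformly over all smooth cross sections of an asymptotically flat null hypersurface. The energy is the sum of the limit functional found by Mars and Soria for asymptotically geodesic foliations and a Dirichlet integral weighted by the shear and the Ricci curvature. The error contains no derivative of the section. This gives a necessary and sufficient condition for the Mars--Soria limit formula. Under the null energy condition that formula is always a lower bound, and if the asymptotic shear is non-zero, every larger value is the limit along some foliation. We also show that the Hawking energy tends to a Bondi energy along any family of sections with bounded boost whose rescaled Gauss curvature tends to one in $L^p$, $p>1$. For $p=1$ this fails, but the Bondi mass remains a lower bound.
\end{abstract}

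\section{Introduction}

A spacelike two-sphere $S$ in a four-dimensional spacetime, with area radius $R=\sqrt{|S|/4\pi}$ and mean curvature vector $\vec H$, has Hawking energy \cite{Hawking}
\[
m_H(S)=\frac R2\left(1-\frac1{16\pi}\int_S\vec H^2\,\eta_S\right).
\]
This quantity is monotone along several geometric flows. To turn monotonicity into information on the total mass one must know the limit of $m_H$ at infinity. On a null hypersurface $\Omega$ reaching null infinity, the classical answer is the Bondi energy, provided the Gauss curvature $\K$ of the surfaces satisfies $R^2\K\to1$ \cite{PR,Bartnik,Sauter}. The monotone flows, however, need not have this property.

Mars and Soria \cite{MS} computed the limit without assuming roundness. Let $r$ be an affine parameter on $\Omega$ whose level sets approach large spheres, and let $\av{\cdot}$ denote the average over the unit sphere. From the expansions of the null expansions and the normal connection of the level sets (see Section \ref{AF}) form the mass aspect and the functional
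\begin{equation}\label{M}
M:=\frac14\left(\triangle\tk-\tk-\tl-4\dv\so\right),\qquad
\LL(F):=\av{F^2}^{1/2}\av{M/F}.
\end{equation}
They consider foliations $\{S_t\}$ of the form $r=\phi t+\tau+\xi$, where $\phi>0$ and $\tau$ are functions on the sphere and $\xi$ decays together with several derivatives. Their main result is
\begin{equation}\label{MSlimit}
\lim m_H(S_t)=\LL(\phi).
\end{equation}

As far as we know, all later results for hypersurfaces with shear also restrict the surfaces. Asymptotically geodesic foliations are used in the work on the null Penrose inequality in \cite{MS2,Roesch}. Kr\"oncke and Wolff \cite{KW} work with classes of surfaces close to boosted spheres, in asymptotically Schwarzschildean light cones. In a different, low regularity setting, Alexakis and Shao \cite{AS} obtain the limit along one specially constructed family. Arbitrary sections were treated by Sauter \cite{Sauter} in shear-free examples such as the Minkowski and Schwarzschild cones.

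Here we remove the restrictions on the surfaces. Every cross section $S$ of $\Omega$ is a graph $r=F(x)$ over the sphere. Let $k=-\partial_r$ be the null generator and $\hat K^k$ its shear, and define
\begin{equation}\label{defs}
\begin{gathered}
W:=|\hat K^k|^2+\Ric(k,k),\qquad
\D(S):=\frac R{16\pi}\int_SW\,|DF|^2\eta_S,\\
\Gamma(F):=\av{F^2}^{1/2}\av{1/F},
\end{gathered}
\end{equation}
where $|DF|$ is taken in the induced metric. The number $\Gamma(F)\ge1$ is scale invariant, and for a boosted round sphere it is the Lorentz factor. Our main result is the following. The word \emph{regular} refers to control of one more angular derivative of the background, see Definition \ref{defAF}.

\begin{Tma}\label{main}
Let $\Omega$ be a past asymptotically flat null hypersurface. There is a function $\eps(\rho)$, tending to zero as $\rho\to\infty$, such that every smooth cross section $S=\{r=F\}$ with $\rho:=\min F$ large enough satisfies
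\begin{equation}\label{mainweak}
|m_H(S)-\LL(F)-\D(S)|\le\eps(\rho)\left(\Gamma(F)+\av{F^2}^{1/2}\av{|\nabla F|/F^2}\right).
\end{equation}
If $\Omega$ is regular, then
\begin{equation}\label{mainstrong}
|m_H(S)-\LL(F)-\D(S)|\le\eps(\rho)\,\Gamma(F).
\end{equation}
\end{Tma}

In (\ref{mainstrong}) nothing is assumed about the derivatives of $F$ or about $\max F/\min F$, and the surfaces need not belong to a foliation. We draw four consequences.
\begin{enumerate}
\item For sections of a regular $\Omega$ whose rescaled graph functions converge to $\phi$ in an integral sense, (\ref{MSlimit}) holds if and only if $\D\to0$. Under the null energy condition $\LL(\phi)$ is always a lower bound (Theorem \ref{profile}).
\item If in addition the asymptotic shear is non-zero, the possible limits are exactly the numbers in $[\LL(\phi),\infty]$. Each is attained by a smooth foliation as close as we wish in $C^0$ to $r=\phi t$ (Corollary \ref{alllimits}).
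\item If $\Ric(k,k)=o(r^{-3})$, the limit formula holds under a condition on the negative part of the Gauss curvature, and in particular when $\K\ge0$ (Theorem \ref{gauss}).
\item Under the same decay, the classical statement on the Bondi energy holds for arbitrary sections of bounded boost with $R^2\K\to1$ in $L^p$, $p>1$, and we also find the behaviour for unbounded boosts (Theorem \ref{bondi}). The range of $p$ is sharp (Proposition \ref{endpoint}).
\end{enumerate}

The paper is arranged as follows. Section \ref{Setup} rewrites the Hawking energy of a graph as a first order functional, and Section \ref{AF} proves Theorem \ref{main}. Section \ref{Limits} computes limits and recovers (\ref{MSlimit}). Section \ref{Flex} constructs foliations with prescribed limit. Sections \ref{Curv} and \ref{Round} treat conditions on the Gauss curvature and the Bondi energy-momentum. We follow \cite{MS} in working towards the past; time reversal gives the results at future null infinity.

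\section{Setup}\label{Setup}

Let $\Omega=[r_1,\infty)\times\Sp$ be a smooth null hypersurface in a spacetime with metric $g$, such that $k=-\partial_r$ is future directed, null and geodesic. No asymptotic condition is needed in this section. The level sets of $r$ have metric $\gamma(r)$ and a second null normal $\ell$ with $g(k,\ell)=-2$. Their second fundamental form along $k$ is $K^k=-\frac12\partial_r\gamma$, their null expansions are $\theta_k$ and $\theta_\ell$, and their normal connection is $s_\ell(X)=\frac12g(\nabla^g_Xk,\ell)$.

We regard these objects as $r$-dependent tensors on the unit sphere $(\Sp,q)$. The symbols $\nabla$, $\dv$, $\triangle$ and the norms refer to $q$, except for $|\hat K^k|$ and $|DF|$, which refer to $\gamma$. Put
\[
J:=\eta_\gamma/\eta_q,\qquad B:=J\gamma^{-1},\qquad\theta:=-\theta_k=\partial_r\log J .
\]
The Raychaudhuri equation reads
\begin{equation}\label{Ray}
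\partial_r\theta+\tfrac12\theta^2=-W .
\end{equation}

Given a section $S=\{r=F\}$ and an $r$-dependent tensor $T$, write $[T](x):=T(F(x),x)$. Derivatives inside the bracket are taken at fixed $r$, so that
\[
\nabla[T]=[\nabla T]+dF\otimes[\partial_rT].
\]
In particular, if $Y$ is an $r$-dependent vector field and $\partial_rY^*=Y$, the divergence theorem gives
\begin{equation}\label{primitive}
\av{[Y](dF)}=-\av{[\dv Y^*]}.
\end{equation}
The induced metric of $S$ is $[\gamma]$. Hence $R^2=\av{[J]}$ and
\[
\D(S)=\tfrac R4\av{[WB](dF,dF)}.
\]

\begin{Prop}\label{exact}
Let $Z:=B(4\theta s_\ell+2\nabla\theta,\cdot)$. Every cross section satisfies
\begin{equation}\label{exacteq}
m_H(S)=\frac R8\av{[4-J\theta\theta_\ell]-[Z](dF)}+\D(S).
\end{equation}
\end{Prop}

\begin{proof}
Let $\ell_S$ be the null normal of $S$ with $g(k,\ell_S)=-2$. By \cite[Corollary 2]{MS} (see also \cite{Sauter}),
\[
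\theta_{\ell_S}=\theta_\ell-\theta|DF|^2+4s_\ell(DF)-4K^k(DF,DF)-2\triangle_\gamma F .
\]
Here the gradient $DF$ and the Laplacian are those of $\gamma(r)$ at fixed $r$, and the result is evaluated at $r=F$. Since $\partial_rB^{AB}=\theta B^{AB}+2J(K^k)^{AB}$, with indices raised by $\gamma$, the chain rule gives
\[
\dv\big([B](dF,\cdot)\big)=[J]\left(\triangle_\gamma F+\theta|DF|^2+2K^k(DF,DF)\right).
\]
When we eliminate $\triangle_\gamma F$, the terms in $K^k$ cancel:
\[
[J]\,\theta_{\ell_S}=[J\theta_\ell]+[\theta B](dF,dF)+4[B(s_\ell,\cdot)](dF)-2\dv\big([B](dF,\cdot)\big).
\]
Now $\vec H^2=[\theta]\,\theta_{\ell_S}$. Multiply by $[\theta]$ and integrate the last term by parts, using $\nabla[\theta]=[\nabla\theta]+[\partial_r\theta]dF$. This yields
\[
\frac1{4\pi}\int_S\vec H^2\eta_S=\av{[J\theta\theta_\ell]+[Z](dF)+[(\theta^2+2\partial_r\theta)B](dF,dF)},
\]
and (\ref{exacteq}) follows from (\ref{Ray}).
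\end{proof}

\begin{Cor}\label{lsc}
The functional $m_H-\D$ is continuous under uniform convergence of graph functions. If $W\ge0$, then $m_H$ is lower semicontinuous under uniform convergence.
\end{Cor}

\begin{proof}
By (\ref{primitive}), $m_H-\D=R\av{[\Pi]}$, where $\Pi:=\frac18(4-J\theta\theta_\ell+\dv Z^*)$ is a smooth function on $\Omega$. This proves the first claim. If $F_j\to F$ uniformly and $W\ge0$, then
\[
WB(dF_j,dF_j)\ge2WB(dF,dF_j)-WB(dF,dF).
\]
Evaluate at $r=F_j$ and average. By (\ref{primitive}) with $Y=2WB(dF,\cdot)$, the right-hand side tends to $\av{[WB](dF,dF)}$.
\end{proof}

\begin{remark}
The weight $W$ is familiar from the variation of the Hawking energy along null flows \cite{Hayward} and from the transformation of the torsion under a change of section \cite{Roesch,KW}. What matters here is that $\D$ carries \emph{all} the dependence of $m_H$ on the derivatives of $F$.
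\end{remark}

\section{Null asymptotic flatness and the expansion of the Hawking energy}\label{AF}

All limits as $r\to\infty$ are uniform on $\Sp$.

\begin{Def}\label{defAF}
$\Omega$ is {\bf past asymptotically flat} if there are smooth $r$-independent fields $h$, $\so$, $\tl$ such that
\begin{itemize}
\item[(i)] $\gamma=r^2q+rh+\tilde\gamma$, where $\tilde\gamma$, $r\partial_r\tilde\gamma$, $\nabla\tilde\gamma$ and $\nabla^2\tilde\gamma$ are $o(r)$;
\item[(ii)] $s_\ell=\so r^{-1}+o(r^{-1})$;
\item[(iii)] $\theta_\ell=2r^{-1}+\tl r^{-2}+o(r^{-2})$.
\end{itemize}
It is {\bf regular} if moreover $\nabla\partial_r\gamma=o(r)$ and $\nabla(s_\ell-\so r^{-1})=o(r^{-1})$.
\end{Def}

Conditions (i)--(iii) hold under the hypotheses of \cite[Theorem 1]{MS}, by Definition 1 and Proposition 3 there, after a constant shift of $r$. Regularity holds whenever the expansions of $\partial_r\gamma$ and $s_\ell$ can be differentiated once along the spheres.

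Let $\tk:=\frac12\operatorname{tr}_qh$, and let the asymptotic shear $\sigma$ be one half of the trace-free part of $h$. Set $\lambda:=\log(J/r^2)$, so that $\theta=2/r+\partial_r\lambda$. From (i),
\begin{gather}
\lambda=\tk r^{-1}+\lt,\qquad \lt,\ r\partial_r\lt,\ \nabla\lt,\ \nabla^2\lt=o(r^{-1}),\label{lam}\\
B-q^{-1},\ \nabla B,\ r\partial_rB=O(r^{-1}),\label{Bexp}\\
W=|\sigma|^2r^{-4}+o(r^{-4})+\Ric(k,k).\label{Wexp}
\end{gather}
In particular $\theta_k=-2/r+\tk r^{-2}+o(r^{-2})$, as in \cite{MS}. If $\Omega$ is regular, then also
\begin{equation}\label{reg}
\nabla\partial_rB,\ \nabla\theta=o(r^{-1}).
\end{equation}
From now on $u:=1/F$ and $\rho:=\min F$. The letters $C$ and $c$ denote positive constants, and $\eps$ denotes functions of $\rho$ that tend to zero. In estimates for a general section they depend only on $\Omega$ and its background foliation.

\begin{proof}[Proof of Theorem \ref{main}]
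We expand the terms in (\ref{exacteq}). Since $J\theta=2r+\tk+o(1)$,
\[
\av{[4-J\theta\theta_\ell]}=-2\av{(\tk+\tl)u}+O(\eps\av u).
\]
Next write $\theta B(s_\ell,\cdot)=2r^{-2}q^{-1}(\so,\cdot)+V$, where $V=o(r^{-2})$. As $u^2dF=-du$, an integration by parts gives
\[
\av{[\theta B(s_\ell,\cdot)](dF)}=2\av{u\dv\so}+\av{[V](dF)}.
\]
Conditions (i)--(iii) do not control $\nabla\theta=\partial_r\nabla\lambda$. We therefore apply (\ref{primitive}) with $Y^*=B(\nabla\lambda,\cdot)$. By (\ref{lam}) and (\ref{Bexp}) its divergence is $r^{-1}\triangle\tk+o(r^{-1})$, so
\[
\av{[B(\nabla\theta,\cdot)](dF)}=-\av{u\triangle\tk}-\av{[(\partial_rB)(\nabla\lambda,\cdot)](dF)}+O(\eps\av u).
\]
Inserting these three expressions in (\ref{exacteq}) and recalling (\ref{M}), we find
\begin{equation}\label{almost}
\frac{m_H(S)-\D(S)}R=\av{Mu}+\frac18\av{[Y](dF)}+O(\eps\av u),
\end{equation}
where now $Y:=2(\partial_rB)(\nabla\lambda,\cdot)-4V=o(r^{-2})$. Thus $|\av{[Y](dF)}|\le\eps\av{u^2|\nabla F|}$. Since $R=\av{F^2}^{1/2}(1+O(\rho^{-1}))$, this proves (\ref{mainweak}).

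If $\Omega$ is regular, then (\ref{lam}), (\ref{Bexp}), (\ref{reg}) and the assumption on $\nabla s_\ell$ give $\nabla Y=o(r^{-2})$. The primitive $Y^*:=-\int_r^\infty Y\,dr'$ is then $C^1$ and has $\dv Y^*=o(r^{-1})$. By (\ref{primitive}), $|\av{[Y](dF)}|\le\eps\av u$, and (\ref{almost}) gives (\ref{mainstrong}).
\end{proof}

\section{Limit of the Hawking energy for general families of sections}\label{Limits}

In the rest of the paper $\Omega$ is past asymptotically flat.

\begin{Def}
A sequence of sections $S_j=\{r=F_j\}$ {\bf tends to infinity} if $\min F_j\to\infty$. It has {\bf profile} $\phi$, a positive continuous function on $\Sp$, if in addition there are numbers $t_j>0$ with $F_j/t_j\to\phi$ in $L^2$ and $t_j/F_j\to1/\phi$ in $L^1$.
\end{Def}

For such a sequence $\LL(F_j)\to\LL(\phi)$ and $\Gamma(F_j)\to\Gamma(\phi)$. The same terminology applies to families with a continuous parameter.

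\begin{Tma}\label{profile}
Let $\{S_j\}$ have profile $\phi$. If $\Omega$ is regular, then
\begin{equation}\label{iff}
m_H(S_j)-\D(S_j)\longrightarrow\LL(\phi).
\end{equation}
In this case $m_H(S_j)\to\LL(\phi)$ if and only if $\D(S_j)\to0$, and $\Ric(k,k)\ge0$ implies $\liminf m_H(S_j)\ge\LL(\phi)$.

Each of the following conditions implies $m_H(S_j)\to\LL(\phi)$. Regularity is needed only in (a).
\begin{itemize}
\item[(a)] $\Omega$ is regular, $\Ric(k,k)=O(r^{-4})$ and $t_j\av{|\nabla(1/F_j)|^2}\to0$.
\item[(b)] $\Ric(k,k)=o(r^{-3})$ and $t_j\av{|\nabla F_j|^2/F_j^3}$ is bounded.
\item[(c)] $\log(F_j/t_j)$ is bounded in $C^2$.
\end{itemize}
\end{Tma}

\begin{proof}
The first part is immediate from (\ref{mainstrong}). We drop the index $j$. In case (a), (\ref{Wexp}) gives $|\D|\le Ct\av{|\nabla u|^2}\to0$.

In cases (b) and (c), the bound $u^2|\nabla F|\le u+u^3|\nabla F|^2$ shows that the right-hand side of (\ref{mainweak}) tends to zero. It remains to prove $\D\to0$. In case (b) this follows from $|\D|\le\eps\,t\av{u^3|\nabla F|^2}$.

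In case (c), equations (\ref{Ray}) and (\ref{lam}) give
\[
W=-\partial_r^2\lambda-\tfrac2r\partial_r\lambda-\tfrac12(\partial_r\lambda)^2=-\partial_r^2\lt+o(r^{-3}).
\]
The last term contributes $o(1)$ to $\D$. For the other one we use the chain rule in the form
\[
[\partial_r^2\lt]\nabla_AF\nabla_BF=\nabla_A\big([\partial_r\lt]\nabla_BF\big)-\nabla_B[\nabla_A\lt]+[\nabla_B\nabla_A\lt]-[\partial_r\lt]\nabla_A\nabla_BF .
\]
Contract with $[B^{AB}]$ and integrate the first two terms by parts. The tensor $[B]$ is bounded in $C^1$, while $[\partial_r\lt]\nabla F$, $[\nabla\lt]$, $[\nabla^2\lt]$ and $[\partial_r\lt]\nabla^2F$ are all $o(t^{-1})$. The average is therefore $o(t^{-1})$, and $\D\to0$.
\end{proof}

\begin{remark}
The leaves in \cite[Theorem 1]{MS} solve $F=\phi t+\tau+[\xi]$, where $\xi$, $\nabla\xi$, $\nabla^2\xi$, $r\partial_r\xi$ and $r\nabla\partial_r\xi$ are $o(1)$. They have profile $\phi$ and $|\nabla F|=O(t)$, so (b) applies when $\Ric(k,k)=o(r^{-3})$. With no condition on the Ricci tensor, (c) applies as soon as $\partial_r^2\xi=O(r^{-1})$. Some control of $\partial_r^2\xi$ is implicit in \cite{MS} as well, since this derivative enters the Laplacian of the graph function.

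For comparison, when $F$ is comparable to $t$, condition (a) asks only for $\|\nabla F\|_{L^2}=o(t^{3/2})$, and no second derivatives are involved.
\end{remark}

Estimate (\ref{mainstrong}) also controls sections that have no profile.

\begin{Cor}\label{inf}
Let $\Omega$ be regular with $\Ric(k,k)\ge0$. Then
\[
\lim_{\rho\to\infty}\ \inf\{m_H(S):S\subset\{r\ge\rho\}\}=
\begin{cases}\av{M^{2/3}}^{3/2}&\text{if }\min M>0,\\-\infty&\text{if }\min M<0,\end{cases}
\]
where the infimum is over all cross sections.
\end{Cor}

\begin{proof}
Let $\min M>0$ and let $\rho$ be so large that $\eps<\min M$. By (\ref{mainstrong}), $\D\ge0$ and H\"older's inequality,
\[
m_H(S)\ge\av{F^2}^{1/2}\av{(M-\eps)/F}\ge\av{(M-\eps)^{2/3}}^{3/2}.
\]
By Theorem \ref{profile}(c), the sections $F=tM^{1/3}$ attain the stated value in the limit.

If $\min M<0$, choose a smooth $\psi\ge0$ which vanishes on an open set and has $\av{M\psi}<0$. Then $\LL(1/(\psi+\alpha))\to-\infty$ as $\alpha\downarrow0$, and we apply Theorem \ref{profile}(c) again.
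\end{proof}

The $L^{2/3}$ expression and the use of H\"older's inequality come from Roesch's quasi-local mass \cite{Roesch}. The new point is that the bound holds for all sections. We make no claim when $\min M=0$.

\section{Foliations with prescribed limit}\label{Flex}

We now show that the term $\D$ is really present, even for foliations. The construction does not use asymptotic flatness.

\begin{Tma}\label{flex}
Let $S_t=\{r=F_t\}$, $t\ge0$, be a smooth foliation with $F_t>r_1$ and $\partial_tF_t>0$. Assume that $W\ge0$ and that $W$ does not vanish identically on any leaf. Given smooth positive functions $\mu(t)$ and $\nu(t)$, there is a smooth foliation $S_t'=\{r=F_t'\}$ such that
\[
|F'_t-F_t|+|\partial_t(F_t'-F_t)|\le\nu(t),\qquad|m_H(S'_t)-m_H(S_t)-\mu(t)|\le\nu(t).
\]
\end{Tma}

\begin{proof}
After decreasing $\nu$, the first inequality ensures $F'_t>r_1$ and $\partial_tF'_t>0$. Let $y$ be a Cartesian coordinate function on $\Sp$. Its gradient vanishes at only two points, so
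\[
I(t):=\tfrac R4\av{[WB](dy,dy)},
\]
computed on $S_t$, is smooth and positive. Put $A:=\sqrt{2\mu/I}$. Choose smooth functions $\chi_n$, $n\ge0$, supported in $(n-1,n+1)$ and with $\sum\chi_n^2=1$ on $[0,\infty)$. For frequencies $\omega_n>0$ with $\omega_{n+1}\ge2\omega_n$, define
\[
F'_t:=F_t+A(t)\sum_n\chi_n(t)\,\frac{\sin\omega_ny}{\omega_n}.
\]

Fix $n$ and let $\omega_n\to\infty$. The following limits are uniform in $t\in[n,n+1]$ and in $\omega_{n+1}\ge2\omega_n$. First, $F'_t-F_t$ and its $t$-derivative tend to zero. By the proof of Corollary \ref{lsc}, so does the change in $m_H-\D$. Second,
\[
dF_t'=dF_t+A\zeta\,dy,\qquad\zeta:=\chi_n\cos\omega_ny+\chi_{n+1}\cos\omega_{n+1}y .
\]
Both $\zeta$ and $\zeta^2-\frac12$ are sums of at most four terms $\cos\omega y$, with bounded coefficients and $\omega\ge\omega_n$. The Riemann--Lebesgue lemma holds uniformly on compact families of functions, so
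\[
\D(S'_t)-\D(S_t)\longrightarrow\tfrac12A^2I=\mu .
\]
Both required inequalities thus hold on $[n,n+1]$ once $\omega_n$ exceeds a threshold depending only on $n$. We choose the $\omega_n$ inductively.
\end{proof}

\begin{Cor}\label{alllimits}
Assume $\Ric(k,k)\ge0$ and $\sigma\not\equiv0$, and let $\phi>0$ be smooth. Every $m\in[\LL(\phi),\infty]$ is the limit of the Hawking energy along a smooth foliation $r=\phi t+\xi_t$. The functions $\xi_t$ and $\partial_t\xi_t$ can be made to decay faster than any prescribed rate. If $\Omega$ is regular, no other limit occurs along sections with profile $\phi$.
\end{Cor}

\begin{proof}
By (\ref{Wexp}), $W\ge cr^{-4}$ over an open subset of $\Sp$ for large $r$. Apply Theorem \ref{flex} to $F_t=\phi t$ for large $t$, with $\mu(t)\to m-\LL(\phi)$ and $\nu(t)\to0$, and use Theorem \ref{profile}(c). The last statement is part of Theorem \ref{profile}.
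\end{proof}

\begin{remark}
In this construction $I(t)\ge ct^{-3}$, so $|\nabla\xi_t|=O(t^{3/2})$ when $m$ is finite. Hence in Theorem \ref{profile}(a) convergence to zero cannot be replaced by boundedness.

The corollary applies already in Minkowski spacetime. The outgoing past null hypersurface of a non-round, positively curved closed surface in a spacelike hyperplane has $\gamma=(rq+P)q^{-1}(rq+P)$, $s_\ell=0$ and $\theta_\ell=\theta$. Here $P$ is the tensor of principal radii. This hypersurface is regular and has $\sigma\not\equiv0$.
\end{remark}

\section{Sections with controlled Gauss curvature}\label{Curv}

The gradient conditions above refer to the background foliation. They can be replaced by a condition on the curvature of $S$. Define $f$ and $\kappa$ by
\[
\eta_S=R^2e^{2f}\eta_q,\qquad\K\,\eta_S=\kappa\,\eta_q .
\]
Then $\av{e^{2f}}=1$ and $e^{-f}=Ru\,(1+O(\rho^{-1}))$. A subscript ``$-$'' denotes the negative part.

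\begin{Lem}\label{liouville}
If $\rho$ is large enough, there is a vector field $E$ on $\Sp$ with
\begin{equation}\label{curveq}
\kappa=1-\triangle f+\dv E,\qquad|E|\le Cu(1+|\nabla f|).
\end{equation}
Moreover, for $m=1,2$,
\begin{equation}\label{energy}
\av{u^m|\nabla f|^2}+\av{u^{m+2}|\nabla F|^2}\le C\av{u^m(1+\kappa_-)}.
\end{equation}
\end{Lem}

\begin{proof}
From $2df=[\theta]dF+[\nabla\lambda]$ we get
\begin{equation}\label{dF}
u|\nabla F|\le C(|\nabla f|+u).
\end{equation}
The metric $\bar\gamma:=[\gamma/J]$ has inverse $[B]$ and area form $\eta_q$. By (\ref{Bexp}) and (\ref{dF}),
\[
|\bar\gamma-q|\le Cu,\qquad|\nabla\bar\gamma|\le Cu(1+|\nabla f|).
\]
Since the metric of $S$ is $R^2e^{2f}\bar\gamma$, we have $\kappa=\K_{\bar\gamma}-\dv([B](df,\cdot))$.

Let $A$ be the positive $q$-symmetric endomorphism field with $\bar\gamma(A\cdot,A\cdot)=q$. It maps local oriented $q$-orthonormal frames to $\bar\gamma$-orthonormal frames. The difference of the two connection forms does not change when the frame is rotated. It is therefore a global one-form, and its norm is at most $C|\nabla\bar\gamma|$. By the structure equation, $\K_{\bar\gamma}-1=\dv X$ with $|X|\le C|\nabla\bar\gamma|$. Thus (\ref{curveq}) holds with $E=X+(q^{-1}-[B])(df,\cdot)$.

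Multiply (\ref{curveq}) by $v^m$, where $v:=e^{-f}/R$ is comparable to $u$, and integrate by parts:
\[
m\av{v^m|\nabla f|^2}=\av{v^m(1-\kappa)}+m\av{v^mE(df)}.
\]
The last term is at most $C\rho^{-1}\av{v^m(1+|\nabla f|^2)}$ and can be absorbed for large $\rho$. Together with (\ref{dF}) this gives (\ref{energy}).
\end{proof}

\begin{Tma}\label{gauss}
Assume $\Ric(k,k)=o(r^{-3})$; regularity is not required. Every section with $\rho$ large enough satisfies
\[
|m_H(S)-\LL(F)|\le\eps(\rho)\big(\Gamma(F)+\N(S)\big),\qquad\N(S):=R\int_S\frac{\K_-}F\,\eta_S .
\]
In particular, $m_H\to\LL(\phi)$ along every sequence with profile $\phi$ and bounded $\N$. This includes all such sequences with $\K\ge0$.
\end{Tma}

\begin{proof}
By (\ref{energy}) with $m=1$, $R\av{u^3|\nabla F|^2}\le C(\Gamma+\N)$. As $W=o(r^{-3})$, it follows that $|\D|\le\eps\,(\Gamma+\N)$. The right-hand side of (\ref{mainweak}) obeys the same bound, because $u^2|\nabla F|\le u+u^3|\nabla F|^2$.
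\end{proof}

\section{Large spheres and the Bondi energy-momentum}\label{Round}

View $\Sp$ as the unit sphere in $\mathbb R^3$. By \cite[Proposition 6]{MS}, the smooth solutions of the large sphere equation $\triangle f+e^{2f}=1$ are given by
\[
e^{-f}=\Psi_a:=\sqrt{1+|a|^2}+a\cdot x,\qquad a\in\mathbb R^3 .
\]
By \cite[Corollary 3]{MS}, the Bondi energy-momentum is $E_B=\av M$, $P_B=-\av{Mx}$. The observer labelled by $a$ measures the energy
\[
E_B^a:=\av{M\Psi_a}=E_B\sqrt{1+|a|^2}-P_B\cdot a .
\]
If $E_B>|P_B|$, the Bondi mass is $m_B=(E_B^2-|P_B|^2)^{1/2}=\min_aE_B^a$.

\begin{Def}
A sequence of sections tending to infinity is {\bf $L^p$-round}, $1\le p\le\infty$, if $\delta_p(S_j)\to0$. Here $\delta_p(S)$ is the $L^p$ norm of $R^2\K-1$ for the probability measure $\eta_S/|S|$.
\end{Def}

The classical condition is $p=\infty$, and the weakest is $p=1$. We do not assume that the graph functions converge after rescaling, so the boosts may diverge.

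\begin{Tma}\label{bondi}
Every $L^1$-round sequence has a subsequence for which one of the following holds, with convergence in $L^s(\Sp)$ for all $s<\infty$:
\begin{itemize}
\item[(A)] $R_j/F_j\to\Psi_a$ for some $a\in\mathbb R^3$;
\item[(B)] $\Gamma(F_j)\to\infty$ and $R_j/(\Gamma(F_j)F_j)\to1-n\cdot x$ for some $n\in\Sp$.
\end{itemize}
If $\Ric(k,k)=o(r^{-3})$ and the sequence is $L^p$-round for some $p>1$, then along this subsequence
\begin{equation}\label{roundlimits}
m_H(S_j)\to E_B^a\ \text{ in case (A)},\qquad\frac{m_H(S_j)}{\Gamma(F_j)}\to E_B+P_B\cdot n\ \text{ in case (B)}.
\end{equation}
If instead $\Omega$ is regular and $\Ric(k,k)\ge0$, then $p=1$ suffices for the lower limits of these two quantities to be at least the values in (\ref{roundlimits}).

Under either set of hypotheses, if $E_B>|P_B|$, the full sequence satisfies
\[
\liminf m_H(S_j)\ge m_B .
\]
\end{Tma}

The proof rests on a compactness lemma. Its method is that of Brezis and Merle \cite{BM}, and compactness for conformal metrics with $\K-1$ small in $L^1$ is proved in \cite{LST}. Our metrics are not conformal to $q$, which produces an extra divergence term, so we give the argument in full.

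\begin{Lem}\label{compact}
Let $f_j$ be smooth functions on $\Sp$ with $\av{e^{2f_j}}=1$ and
\[
1-\triangle f_j=e^{2f_j}+\beta_j-\dv E_j,\qquad\|\beta_j\|_{L^1}+\|E_j\|_{L^2}\to0 .
\]
Along a subsequence, either $e^{-f_j}\to\Psi_a$ for some $a$, or else $\av{e^{-f_j}}\to\infty$ and $e^{-f_j}/\av{e^{-f_j}}\to1-n\cdot x$ for some $n\in\Sp$. The convergence holds in every $L^s$, $s<\infty$.
\end{Lem}

\begin{proof}
Let $G(x,y):=-\frac1{4\pi}\log\frac{1-x\cdot y}2\ge0$ be the Green function, and write $G\mu:=\int G(\cdot,y)\,d\mu(y)$. For a positive measure $\mu$ of total mass $|\mu|$, Jensen's inequality gives
\begin{equation}\label{jensen}
\av{e^{sG\mu}}\le\left(1-\frac{s|\mu|}{4\pi}\right)^{-1}\qquad\text{if }0\le s|\mu|<4\pi .
\end{equation}

\emph{Step 1: decomposition.} Put $\mu_j:=e^{2f_j}\eta_q$ and $z_j:=G\mu_j\ge0$. Integrating the equation shows $\av{\beta_j}=0$. Hence
\[
f_j=b_j+z_j+w_j,\qquad w_j=G(\beta_j\eta_q)+w_j',
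\]
where $b_j$ is a constant, $\av{w'_j}=0$ and $\triangle w'_j=\dv E_j$. In particular $\|\nabla w'_j\|_{L^2}\to0$. We apply (\ref{jensen}) to $|\beta_j|\eta_q$, and Onofri's inequality \cite{Onofri}, $\av{e^w}\le\exp(\frac14\av{|\nabla w|^2})$ for $\av w=0$, to multiples of $w'_j$. It follows that $w_j\to0$ in $L^1$ and that $\limsup\av{e^{s|w_j|}}<\infty$ for every $s$.

Pass to a subsequence along which $\mu_j$ converges weakly to a measure $\mu$ of mass $4\pi$. The map $y\mapsto G(\cdot,y)$ is continuous into $L^1$, so $z_j\to z:=G\mu$ in $L^1$. We may assume that $z_j\to z$ and $w_j\to0$ almost everywhere. Since $z_j\ge0$,
\begin{equation}\label{negconv}
e^{b_j}e^{-f_j}=e^{-z_j-w_j}\to e^{-z}\qquad\text{in every }L^s .
\end{equation}

\emph{Step 2: a dichotomy.} Call $x_0$ \emph{heavy} if $\mu(\{x_0\})\ge2\pi$. A point that is not heavy has a closed neighbourhood $U$ with $\limsup\mu_j(U)<2\pi$. Apply (\ref{jensen}) to $\mu_j|_U$ and use H\"older's inequality. We find that $e^{2z_j+2w_j}$ is bounded in $L^s$, for some $s>1$, on a smaller neighbourhood. Recall also that $e^{-2b_j}=\av{e^{2z_j+2w_j}}$.

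Suppose there is no heavy point. Then $b_j$ tends to a finite limit $b$, and $e^{2f_j}\to e^{2f}$ in $L^s$ for some $s>1$, where $f:=b+z$. So $\triangle f+e^{2f}=1$, and $f$ is smooth by elliptic regularity. By (\ref{negconv}) the first alternative holds.

Suppose there is a heavy point $x_0$. Then $e^{2z}\ge2/(1-x\cdot x_0)$ is not integrable, and Fatou's lemma gives $b_j\to-\infty$. By the local bounds, $\mu$ vanishes near every point that is not heavy. Thus $\mu$ is supported on its heavy points.

\emph{Step 3: a heavy point carries all the mass.} The hypotheses are invariant under $f\mapsto f\circ T+\log|T'|$ for M\"obius maps $T$. Indeed, pulling back the two-form $\beta\eta_q$ and the one-form dual to $E$ preserves their $L^1$ and $L^2$ norms respectively.

Work in a stereographic coordinate $\zeta$. The largest $\mu_j$-mass of a disc of given radius depends continuously on the radius and ranges over $(0,4\pi)$. So there are maps $T_j(\zeta)=\zeta_j+l_j\zeta$ such that $\tilde\mu_j:=T_j^*\mu_j$ gives mass $\pi$ to $\{|\zeta|\le1\}$ and at most $\pi$ to every disc of radius one. A weak limit of $\tilde\mu_j$ has no heavy point in $\mathbb C$, and it gives mass at least $\pi$ to $\{|\zeta|\le1\}$. It is therefore not supported on heavy points. By Step 2, a subsequence of $\tilde\mu_j$ converges in total variation to a smooth measure.

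Now let $\mu$ have a heavy point $n$. Then $T_j$ has no convergent subsequence, since otherwise $\mu$ would be smooth. Hence a subsequence of $T_j$ converges to a constant away from one point. It follows that $\mu$ is a single atom, of mass $4\pi$, located at $n$. So $e^{-z}=(1-n\cdot x)/2$, and (\ref{negconv}) with $b_j\to-\infty$ gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bondi}]
Put $\beta:=\kappa-e^{2f}=(R^2\K-1)e^{2f}$. Then $\av{|\beta|}=\delta_1$ and $\kappa_-\le|\beta|$. By Lemma \ref{liouville} with $m=2$,
\[
\av{|E|^2}\le C\rho^{-2}(1+\delta_1)\to0 .
\]
So Lemma \ref{compact} applies. Since $e^{-f}=(1+O(\rho^{-1}))R/F$, we have
\[
\Gamma(F)=(1+o(1))\av{e^{-f}},\qquad\LL(F)=\av{Me^{-f}}+o(\Gamma(F)).
\]
This gives the alternatives (A) and (B). It also gives (\ref{roundlimits}) with $\LL(F_j)$ in place of $m_H(S_j)$. The statement for $p=1$ now follows from (\ref{mainstrong}) and $\D\ge0$.

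For $p>1$ we may assume $p\le2$, so that the conjugate exponent satisfies $p'\ge2$. In both cases $e^{-f}/\Gamma$ is bounded in every $L^s$. H\"older's inequality for the measure $e^{2f}\eta_q$ yields
\[
\N\le C\av{e^{-f}|R^2\K-1|e^{2f}}\le C\delta_p\av{e^{-(p'-2)f}}^{1/p'}\le C\delta_p\,\Gamma .
\]
Theorem \ref{gauss} then gives $m_H=\LL(F)+o(\Gamma)$, which proves (\ref{roundlimits}).

Finally let $E_B>|P_B|$. In case (A) we have $E_B^a\ge m_B$. In case (B) we have $E_B+P_B\cdot n>0$, so $m_H\to\infty$. Every subsequence has a further subsequence of one of these two types, and the last claim follows.
\end{proof}

We finish by showing that the lower bound $m_B$ and the restriction $p>1$ are both sharp. The extra hypothesis below holds whenever the expansion of $\gamma$ can be differentiated twice in $r$.

\begin{Prop}\label{endpoint}
Let $\Omega$ be regular with $\partial_r^2(r^{-2}\gamma)=o(r^{-2})$.
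\begin{itemize}
\item[(a)] The sections $r=t/\Psi_a$ are $L^\infty$-round, and their Hawking energy tends to $E_B^a$.
\item[(b)] If $\Ric(k,k)\ge0$ and $\sigma\not\equiv0$, there is an $L^1$-round family with profile $1$ along which $m_H\to\infty$.
\end{itemize}
\end{Prop}

\begin{proof}
Write $F=te^{\varphi}$. The metric of $S$ is $t^2e^{2\varphi}\gamma_0$ with $\gamma_0:=[r^{-2}\gamma]$, and the chain rule gives
\begin{gather*}
|\gamma_0-q|\le Cu,\qquad|\nabla\gamma_0|\le Cu(1+|\nabla\varphi|),\\
|\nabla^2\gamma_0|\le\eps(1+|\nabla\varphi|^2)+Cu|\nabla^2\varphi| .
\end{gather*}
For $\varphi=-\log\Psi_a$ we get $\gamma_0\to q$ in $C^2$. This and Theorem \ref{profile}(c) prove (a). For general $\varphi$, the formula $\K\eta_S=(\K_{\gamma_0}-\triangle_{\gamma_0}\varphi)\eta_{\gamma_0}$ gives
\begin{equation}\label{kap}
|\kappa-1|\le\eps+C\left(|\nabla\varphi|^2+|\triangle\varphi|+u|\nabla^2\varphi|\right).
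\end{equation}

To prove (b), choose $n$ with $\sigma(n)\ne0$ and let $y:=(1-n\cdot x)/2$. Then $|\nabla y|^2=y(1-y)$. On functions of $y$, the average is $\int_0^1dy$ and $\triangle=\partial_y\,y(1-y)\,\partial_y$. Define
\[
F:=t(y+b)^\alpha,\qquad\alpha:=t^{-1/4},\qquad b^\alpha:=t^{-3/4}.
\]
We have $\min F=t^{1/4}\to\infty$, and the family has profile $1$ by dominated convergence.

Here $\varphi=\alpha\log(y+b)$, so $|\nabla^2\varphi|\le2\alpha/(y+b)$. The function $y(1-y)/(y+b)$ is concave with values in $[0,1]$, so its total variation is at most $2$. Therefore
\begin{gather*}
\av{|\nabla\varphi|^2}\le\alpha^2\log(1+b^{-1})=O(\alpha\log t),\qquad\av{|\triangle\varphi|}\le2\alpha,\\
\av{u|\nabla^2\varphi|}\le2t^{-1}b^{-\alpha}=2t^{-1/4}.
\end{gather*}
By (\ref{kap}), $\kappa\to1$ in $L^1$. Also $e^{2f}\to1$ in $L^1$, and hence $\delta_1\to0$.

On the other hand, $W\ge0$ everywhere, and $W\ge cr^{-4}$ for large $r$ on a cap $\{y\le y_0\}$ with $y_0\le\frac12$. For large $t$ this gives
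\[
\D\ge ct\int_b^{y_0}|\nabla u|^2dy\ge\frac{c\alpha^2}t\int_b^{y_0}(y+b)^{-1-2\alpha}dy\ge\frac{c\alpha}t\,b^{-2\alpha}=ct^{1/4}.
\]
By (\ref{iff}), $m_H\to\infty$.
\end{proof}

\end{document}
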